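# A short proof of the Lee–Huang–Yang lower bound for soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brietzke and Solovej proved the Lee–Huang–Yang lower bound for a dilute Bose gas with a soft repulsive interaction. We give a short, self-contained proof of their theorem, under weaker hypotheses and without second quantization. Bogoliubov's energy comes from second-order perturbation theory for one particle in the field of the others. The remainder is controlled by removing one particle from the ground state.

## 1. The result

Let $v_1\ge0$ be a bounded radial Borel function on $\mathbb R^3$, supported in the unit ball, with $a_1:=\frac1{8\pi}\int v_1>0$. Put $v(x)=R^{-3}v_1(x/R)$, and let $a$ be the scattering length of $v$. Let $e(\rho)$ be the ground state energy per volume of

$$\mathcal H=\sum_{i=1}^{\mathcal N}-\Delta_i+\sum_{i<j}v(x_i-x_j)$$

in a Dirichlet cube $\Lambda$, in the thermodynamic limit $\mathcal N/|\Lambda|\to\rho$. (A coefficient $\nu$ in front of the Laplacian is removed by replacing $v_1$ with $v_1/\nu$.)

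**Theorem 1.** *Fix $\eta<1/12$. Let $\rho\to0$ and $R\to\infty$ in such a way that*

$$\frac Ra(\rho a^3)^{1/2}\to0,\qquad R\rho^{1/3}(\rho a^3)^{-\eta}\to\infty. \tag{1}$$

*Then*

$$e(\rho)\ge4\pi a\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+o\big(\sqrt{\rho a^3}\big)\Big).$$

The main theorem of Brietzke and Solovej [BS] is the case $\eta<1/30$, with $v_1$ continuous and $v_1(0)>0$.

**Previous results.** The formula was predicted in [LHY], and its leading term was proved by Dyson [D] and Lieb and Yngvason [LY]. Giuliani and Seiringer [GS] obtained the second term for an exponential potential with $R\gg\rho^{-1/3}$.

After [BS], Fournais and Solovej proved the lower bound for fixed potentials [FS1], including hard cores [FS2]. The second paper allows $R/a\le C(\rho a^3)^{\delta-1/2}$ for any $\delta>0$, so it covers (1) except near the upper end. Neumann boxes were used in [BoS, HHNST]. They led to the shorter proof in [F+], which assumes a nonincreasing potential with $R\le Ca$ and so does not apply to (1).

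**What is new.** The statement of Theorem 1 follows by combining [BS] and [FS2]. Our contribution is the proof. Both of those papers use a modified, twice localized kinetic energy, second quantization, and localization of large matrices. We use none of these, and no unitary transformations or c-number substitution. Two elementary arguments take their place.

- Lemma 3 produces Bogoliubov's energy with a single explicit remainder. It also gives the a priori bounds, so no result on condensation or on the leading-order energy is imported.
- Step 2 of Section 6 gives, in a few lines, the estimate that controls this remainder.

The proof does not cover fixed potentials. It stops at $\eta=1/12$, where the third Born term reaches the Lee–Huang–Yang order.

**Borrowed ideas.** Averaging over boxes with a neutralizing background comes from [CLY, LS, BS], and the use of smaller boxes for a rough bound from [BS]. Freezing all particles but one goes back to [D, LY], and dropping interactions in overfull boxes to [LY]. Obtaining moment bounds from the ground state property is in the spirit of [S, NN].

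All functions are real and operator inequalities are meant as forms. Constants $C$ depend only on $v_1$, unless stated otherwise.

## 2. Reduction to one box

**Units.** Let $\Gamma(x)=1/(4\pi|x|)$. The scattering solution $w$ satisfies

$$0\le w\le1,\qquad w=1-\Gamma*(\tfrac12vw),\qquad 4\pi a=\int\tfrac12vw.$$

Put $\phi=\Gamma*\frac12v\le Ca_1/R$. Iterating the equation gives $1-\phi\le w\le1-\phi+\|\phi\|_\infty^2$. In particular $a/a_1\to1$.

Now choose the unit of length so that $4\pi a_1\rho=1$. From here on, $\rho$ is the density and $r$ is the range $R$ in these units. Then

$$\tfrac12v=q/\rho,\qquad q(x)=r^{-3}q_1(x/r),\qquad q_1=v_1\Big/\!\int v_1.$$

Since $\rho a^3\sim(4\pi)^{-3}\rho^{-2}$, we have $\rho\to\infty$, and (1) says that $r\to0$ and $r\rho^{1/3+2\eta}\to\infty$. As $1/3+2\eta<1/2$, there is a $\kappa>0$ such that eventually $\rho r^2\ge r^{-\kappa}$.

Let $\beta=\int q\,(\Gamma*q)$, which is a positive constant times $1/r$. The bounds on $w$ give $4\pi a\rho^2=\rho-\beta+O(\rho^{-1}r^{-2})$. Also, $4\pi\frac{128}{15\sqrt\pi}(\rho a)^{5/2}$ tends to $c_*:=\frac{16}{15\pi^2}$. So we must prove

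$$e(\rho)\ge\rho-\beta+c_*-o(1). \tag{2}$$

**The box Hamiltonian.** We use boxes of side $K=\log^2(1/r)$. Put

$$\varepsilon=r/K,\qquad N=\rho K^3,\qquad\theta=\varepsilon^{1/2}+(N\varepsilon^2)^{-1/2}.$$

Since $\theta\le r^{1/2}+r^{\kappa/2}$,

$$K^m\theta\to0\ \text{ for every }m,\qquad\log(1/\varepsilon)=o(K). \tag{3}$$

Let $\Omega=[0,1)^3$. From now on $\Delta$ is its Neumann Laplacian, and $T=\sum_{i=1}^n-\Delta_i$ on $L^2(\Omega^n)$. We impose no permutation symmetry. For a symmetric kernel $U$ on $\Omega^2$, put $\bar U=\iint U$ and

$$V[U]=\frac1N\sum_{i\ne j}U(x_i,x_j)-2\sum_i\int_\Omega U(x_i,y)\,dy+N\bar U.$$

Let $\tau(z)=\prod_{k=1}^3(1-|z_k|)_+$ and

$$W(z)=\varepsilon^{-3}q_1(z/\varepsilon)/\tau(z),$$

with $W(z)=0$ for $|z|>\varepsilon$. We also write $W$ for the kernel $W(x-y)$ on $\Omega^2$ and for its integral operator. Note that $\bar W=\int W\tau=1$.

**Proposition 2.** *Uniformly in $n\ge0$,*

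$$H:=K^{-2}T+V[W]\ge K^3\big(-\beta+c_*-o(1)\big).$$

*Proof of (2) from Proposition 2.* Tile $\mathbb R^3$ with cubes $B$ of side $K$, shifted uniformly at random. Two points $x,y$ share a cube with probability $\tau((x-y)/K)$. So for

$$q_B(x,y)=1_B(x)1_B(y)\,q(x-y)/\tau((x-y)/K),$$

the average of $\sum_Bq_B(x,y)$ is $q(x-y)$. For normalized $\Psi\in H_0^1(\Lambda^{\mathcal N})$, extended by zero, set

$$\mathcal E_B=\int\sum_i1_B(x_i)|\nabla_i\Psi|^2+\Big(\frac1\rho\sum_{i\ne j}q_B(x_i,x_j)-2\sum_i\int q_B(x_i,y)\,dy+\rho K^3\Big)|\Psi|^2.$$

Fix which particles lie in $B$, freeze the others, and rescale $B$ to $\Omega$. This form becomes the form of $H$, so $\mathcal E_B\ge K^3(-\beta+c_*-o(1))$.

Sum over the cubes that meet $\Lambda$ and average over the shift. If $\mathcal M$ is the mean number of these cubes, we get

$$\langle\Psi,\mathcal H\Psi\rangle-2\mathcal N+\rho K^3\mathcal M\ge K^3\mathcal M\big(-\beta+c_*-o(1)\big).$$

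In the thermodynamic limit $K^3\mathcal M/|\Lambda|\to1$, and (2) follows. ∎

## 3. One particle in the field of the others

Let $Q$ be the projection in $L^2(\Omega)$ onto functions of mean zero, and let $G=(-\Delta)^{-1}Q$. The normalized Neumann eigenfunctions $e_p$, $p\in\pi\mathbb N_0^3$, have eigenvalues $p^2$ and satisfy $e_p^2\le8$. For a function $\Phi$,

$$\pm Q\Phi Q\le C\|\Phi\|_{3/2}(-\Delta),\qquad\|G^{1/2}\Phi\|_2\le C\|\Phi\|_{6/5},\qquad\|G\Phi\|_2\le C\|\Phi\|_1. \tag{4}$$

The first two bounds follow from the Sobolev inequality $\|Q\varphi\|_6\le C\|\nabla\varphi\|_2$. The third follows from $\sum_{p\ne0}|p|^{-4}<\infty$.

Below, $A$ is a positive multiple of $-\Delta$ or of $-\Delta-Q$, and its negative powers are taken on $\operatorname{Ran}Q$. Suppose $\int\Phi=0$, and write $\varphi=c+Q\varphi$ with $c$ constant. Then

$$\langle\varphi,\Phi\varphi\rangle=2c\langle\Phi,Q\varphi\rangle+\langle Q\varphi,\Phi Q\varphi\rangle,\qquad|c|\le\|\varphi\|.$$

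By Cauchy–Schwarz and (4), such a $\Phi$ satisfies

$$A+\Phi\ge Q\Phi Q-\|A^{-1/2}\Phi\|^2, \tag{5}$$

$$|\langle\varphi,\Phi\varphi\rangle|\le2\|\Phi\|_2\|\varphi\|\|Q\varphi\|+\|\Phi\|_\infty\|Q\varphi\|^2, \tag{6}$$

$$|\langle\varphi,\Phi\varphi\rangle|\le2\|G^{1/2}\Phi\|\|\varphi\|\|\nabla\varphi\|+C\|\Phi\|_{3/2}\|\nabla\varphi\|^2. \tag{7}$$

The idea is to split the interaction as $u=g+h$ and apply (5) to each particle in the $g$-field of the others. The resulting second-order energies form a pair interaction, and we choose $h$ to cancel it. For a kernel $u$, write $u_y=u(\cdot,y)$.

**Lemma 3.** *Let $u$ be a bounded symmetric kernel with $\int u_y=0$ for all $y$, and put $X=A^{-1/2}uA^{-1/2}$. Let $S$ be a bounded function of $X$ with $S\ge(1-XS)^2$. Define*

$$h(x,y)=\langle A^{-1/2}u_x,\,SA^{-1/2}u_y\rangle,\qquad g=u-h.$$

*Then for $n\ge1$,*

$$\sum_iA_i+\frac1n\sum_{i\ne j}u(x_i,x_j)\ \ge\ \frac1n\sum_{i\ne j}Q_i\,g(x_i,x_j)\,Q_i-\frac{n+1}{n^2}\sum_ih(x_i,x_i). \tag{8}$$

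*Proof.* We have $h_y=uA^{-1/2}SA^{-1/2}u_y$. So $g_y$ has mean zero, and $A^{-1/2}g_y=(1-XS)A^{-1/2}u_y$. For any finitely many points $y_j$, the hypothesis on $S$ therefore gives

$$\Big\|A^{-1/2}\sum_jg_{y_j}\Big\|^2\le\sum_{j,k}h(y_j,y_k). \tag{9}$$

Write $h_{jk}=h(x_j,x_k)$. Apply (5) in the variable $x_i$ with $\Phi_i=\frac1n\sum_{j\ne i}g_{x_j}$, and sum over $i$. By (9),

$$\sum_iA_i+\frac1n\sum_{i\ne j}g(x_i,x_j)\ge\frac1n\sum_{i\ne j}Q_ig(x_i,x_j)Q_i-\frac1{n^2}\sum_i\sum_{j,k\ne i}h_{jk}.$$

Since $\sum_{j,k}h_{jk}\ge0$,

$$\sum_i\sum_{j,k\ne i}h_{jk}=(n-2)\sum_{j,k}h_{jk}+\sum_jh_{jj}\le n\sum_{j\ne k}h_{jk}+(n+1)\sum_jh_{jj}.$$

Move the off-diagonal terms to the left and use $g+h=u$. ∎

## 4. Rough bounds

Consider any $0<\varepsilon\le1\le N$ and any symmetric kernel $U$ with

$$0\le U(x,y)\le M\varepsilon^{-3}1_{|x-y|\le\varepsilon},\qquad\bar U\ge1/M. \tag{10}$$

Until the end of Lemma 4, constants depend only on $M$. Put

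$$s=\frac{n-1}N-1,\qquad f(x)=\int U(x,y)\,dy-\bar U,\qquad u(x,y)=\frac nN\big(U(x,y)-f(x)-f(y)-\bar U\big).$$

Then $f$ and every $u_y$ have mean zero. Expanding gives $V[U]=V_2+V_1+V_0$ for $n\ge1$, where

$$V_2=\frac1n\sum_{i\ne j}u(x_i,x_j),\qquad V_1=2s\sum_if(x_i),\qquad V_0=\bar U(Ns^2+s-1). \tag{11}$$

By (10), $\bar U\le C$ and $|f|\le C$. For $n\le5N$ we also have

$$u(x,y)\ge-C,\qquad\|u_y\|_1\le C,\qquad\|u_y\|_{6/5}^2+\|u_y\|_{3/2}\le C/\varepsilon, \tag{12}$$

and the operator norm of $u$ is at most $C$ by Schur's test.

**Lemma 4.** (a) *For $1\le n\le5N$,*

$$V_2\ge-CT-C/\varepsilon,\qquad V_1\ge-CT-\tfrac12\bar UNs^2.$$

(b) *If $N\varepsilon$ is large enough in terms of $M$, then for all $n\ge0$,*

$$V[U]\ge\tfrac12\bar UN\min(s^2,1)-CT-C/\varepsilon.$$

*Proof.* (a) Take $A=-t\Delta$, with a constant $t$ so large that $\|X\|\le1/4$. Then Lemma 3 applies with $S=4$. By (4) and (12),

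$$h(y,y)\le C/\varepsilon,\qquad\|h_y\|_2=4\|uA^{-1}u_y\|_2\le C.$$

Since $g_y\ge-C-|h_y|$, (4) gives $Qg_yQ\ge-C(-\Delta)$. Now (8) gives the bound on $V_2$.

Next, $|s|\le4$, so (4) and (5) give $2sf\ge-(t+C)(-\Delta)-Cs^2/t$ for any $t>0$. Sum over the at most $5N$ particles and take $t$ to be a large constant.

(b) The case $n=0$ is trivial, since then $V[U]=N\bar U$. Let $m=\lceil3N\rceil+1\le5N$. For $1\le n\le m$, part (a) and (11) give

$$V[U]\ge\tfrac12\bar UNs^2-C_1T-C_1/\varepsilon.$$

At $n=m$ we have $s\ge2$. So if $N\varepsilon\ge C_1M$, then

$$C_1T+V[U]-N\bar U\ge0\qquad\text{for }n=m. \tag{13}$$

For $n>m$, average (13) over all subsets of $m$ particles. One-body terms get weight $m/n$. The pair terms are nonnegative and get the smaller weight $\frac{m(m-1)}{n(n-1)}$. Hence (13) holds for all $n>m$, which proves (b). ∎

We return to $U=W$ and the parameters of Section 2. Using smaller cubes makes the coefficient of $T$ small.

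**Lemma 5.** *For small $r$ and all $n$, $\;H\ge\frac12K^{-2}T-CK^2/\varepsilon$.*

*Proof.* Let $J=\lceil C_2K\rceil$, with $C_2$ a large constant, and let $b=2/J$. For small $r$ we have $\varepsilon\le b/2$. Consider the overlapping cubes

$$B=j/J+[0,b)^3,\qquad j\in\{0,\dots,J-2\}^3.$$

Each point of $\Omega$ lies in at most 8 of them. If $|x-y|\le\varepsilon$, the number $\mu(x,y)$ of cubes containing both $x$ and $y$ is at least 1. Put $U_B=1_{B\times B}W/\mu$, so that $V[W]=\sum_BV[U_B]$.

As in Section 2, freeze the particles outside $B$ and rescale $B$ to $\Omega$. Then $V[U_B]$ keeps its form, with kernel $b^3U_B$ and parameters $Nb^3$ and $\varepsilon/b$. The rescaled kernel has integral at least $\frac18\int W(z)\tau(z/b)\,dz\ge\frac1{64}$. So it satisfies (10) with $M$ depending only on $v_1$. The product $N\varepsilon b^2$ of the new parameters tends to infinity by (3).

Lemma 4(b) now gives $V[U_B]\ge-Cb^2T_B-Cb/\varepsilon$, where $T_B$ is the form $\sum_i\int1_B(x_i)|\nabla_i\psi|^2$. Summing over $B$,

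$$V[W]\ge-Cb^2T-Cb^{-2}/\varepsilon,$$

with $C$ independent of $C_2$. Choose $C_2$ so that $Cb^2\le\frac12K^{-2}$. ∎

## 5. The Bogoliubov energy

From now on $U=W$, $1\le n\le5N$, and

$$A=K^{-2}(-\Delta-Q).$$

As an operator, $u=\frac nNQWQ$. Also $G\le A^{-1}\le2K^2G$. The function $f$ is bounded, and it is $O(\varepsilon)$ at distance more than $\varepsilon$ from $\partial\Omega$. Hence

$$\|f\|_2\le C\sqrt\varepsilon. \tag{14}$$

Since $\Omega$ is convex, we can integrate $\nabla\varphi$ along segments to get

$$\begin{aligned}\langle\varphi,W\varphi\rangle&=\int(1+f)\varphi^2-\frac12\iint W(x-y)\big(\varphi(x)-\varphi(y)\big)^2\\&\ge\int(1+f)\varphi^2-C\varepsilon^2\|\nabla\varphi\|^2.\end{aligned} \tag{15}$$

As $1+f\ge0$, this shows that $X\ge-CK^2\varepsilon^2=-Cr^2$. So for small $r$ we may choose

$$S=\sigma(X)^2,\qquad\sigma(t)=\frac2{1+\sqrt{1+4t}}$$

in Lemma 3. Indeed $\sigma=1-t\sigma^2$, so $S=(1-XS)^2$. Let $g$ and $h$ be the corresponding kernels. Since $0\le S\le4$, the bounds (4), (9) and (12) give

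$$|h(x,y)|+\|G^{1/2}g_y\|^2+\|g_y\|_{3/2}\le CK^2/\varepsilon. \tag{16}$$

**Lemma 6.** *If $n/N\to1$, then $\int_\Omega h(x,x)\,dx\le K^3\big((n/N)^2\beta-c_*+o(1)\big)$.*

*Proof.* Let $\lambda_p=K^{-2}(p^2-1)$, $p\ne0$, be the nonzero eigenvalues of $A$. Computing a Hilbert–Schmidt norm in two ways,

$$\int h(x,x)\,dx=\|\sigma(X)A^{-1/2}u\|_{\rm HS}^2=\sum_{p\ne0}\lambda_p\langle e_p,X^2\sigma(X)^2e_p\rangle.$$

Define $F(t)=0$ for $t\le0$, and for $t\ge0$ put

$$F(t)=t^2-t^2\sigma(t)^2=t^2-t-\tfrac12+\tfrac12\sqrt{1+4t}.$$

We have $F(0)=F'(0)=0$, and $F''(t)=2-2(1+4t)^{-3/2}\ge0$ for $t\ge0$. So $F$ is nonnegative, nondecreasing and convex on $\mathbb R$. For $t\ge-Cr^2$ we have $t^2\sigma(t)^2\le(1+C'r^2)t^2-F(t)$. Jensen's inequality gives

$$\int h(x,x)\,dx\le(1+Cr^2)\Big(\frac nN\Big)^2\operatorname{tr}(WA^{-1}W)-\sum_{p\ne0}\lambda_pF\big(\langle e_p,Xe_p\rangle\big). \tag{17}$$

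*The trace gives the second Born term.* The kernel of $(1-\Delta)^{-1}$ is $\sum_{y^*}e^{-|x-y^*|}\Gamma(x-y^*)$. The sum runs over the mirror images of $y$, one in each integer translate of $\Omega$. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Each image other than $y$ itself has $|x-y^*|\ge\max(|x-y|,d(x))$. So the kernel is at most

$$\Gamma(x-y)+\frac C{|x-y|+d(x)}.$$

Now use $\int_\Omega(|z|+d(x))^{-1}dx\le6\log(1+1/|z|)$, together with $W(z)\le(1+C\varepsilon)\varepsilon^{-3}q_1(z/\varepsilon)$ and $W*W\le C\varepsilon^{-3}1_{|z|\le2\varepsilon}$. This gives

$$\operatorname{tr}\big(W(1-\Delta)^{-1}W\big)\le\int(W*W)(z)\Big[\Gamma(z)+C\log\Big(1+\frac1{|z|}\Big)\Big]dz\le K\beta+C\log\frac1\varepsilon.$$

Moreover $A^{-1}\le K^2[(1-\Delta)^{-1}+3G^2]$ and $\operatorname{tr}(WG^2W)\le C$. By (3),

$$\operatorname{tr}(WA^{-1}W)\le K^3(\beta+o(1)).$$

*The sum gives the Lee–Huang–Yang term.* Put $k=p/K$. By (14) and (15),

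$$\langle e_p,Xe_p\rangle\ge\frac nN\cdot\frac{1-C\sqrt\varepsilon-Cr^2k^2}{k^2-K^{-2}}.$$

The right side tends to $|k|^{-2}$, uniformly for $k$ in compact subsets of $\mathbb R^3\setminus\{0\}$. All terms of the sum in (17) are nonnegative, so we may restrict to such a set, take the limit of the Riemann sum, and then enlarge the set. This yields

$$\begin{aligned}\liminf K^{-3}\sum_{p\ne0}\lambda_pF\big(\langle e_p,Xe_p\rangle\big)&\ge\pi^{-3}\int_{\mathbb R_+^3}|k|^2F(|k|^{-2})\,dk\\&=\frac1{2\pi^2}\int_0^\infty\Big(1-k^2-\frac{k^4}2+\frac{k^3}2\sqrt{k^2+4}\Big)dk=c_*.\end{aligned}$$

For the last equality, the antiderivative

$$k-\tfrac13k^3-\tfrac1{10}k^5+\tfrac1{10}(k^2+4)^{5/2}-\tfrac23(k^2+4)^{3/2}$$

equals $-32/15$ at $0$ and tends to $0$ at infinity. Insert both estimates in (17) and use $r^2\beta\to0$. ∎

## 6. Proof of Proposition 2

Write $\alpha\lesssim\gamma$ for $\alpha\le CK^C\gamma$. By (3), such factors are harmless when multiplied by $\theta$.

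Let $E$ be the lowest eigenvalue of $H$. Its normalized eigenfunction $\psi$ is positive and unique, hence symmetric. Write $\langle\cdot\rangle$ for expectation in $\psi$. Since $\beta\to\infty$, we may assume $E\le0$. Put

$$\zeta=Q_1\psi,\qquad n_+=n\|\zeta\|^2,\qquad Z=1+n_++Ns^2.$$

We will show that all remaining errors are $\lesssim\theta Z$.

**Step 1. A priori bounds.** Lemma 5 gives $\langle T\rangle\lesssim1/\varepsilon$. Since $\langle V[W]\rangle\le0$, Lemma 4(b) then gives $\min(s^2,1)\lesssim(N\varepsilon)^{-1}\le\theta^2$. Hence, for small $r$,

$$\langle T\rangle+Ns^2\lesssim1/\varepsilon,\qquad|s|\lesssim\theta. \tag{18}$$

In particular $n/N\to1$, uniformly over all $n$ with $E\le0$.

Now $K^{-2}T=\sum_iA_i+K^{-2}\sum_iQ_i$. So (11), Lemma 3 and the symmetry of $\psi$ give

$$E\ge K^{-2}Z-3+\langle V_1\rangle+(n-1)\langle\zeta,g(x_1,x_2)\zeta\rangle-\Big(1+\frac1n\Big)\langle h(x_1,x_1)\rangle. \tag{19}$$

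**Step 2. Removing one particle.** Using (11), write $H=H'+D$, where

$$D=-K^{-2}\Delta_1+\frac2n\sum_{j\ge2}u(x_1,x_j)+2sf(x_1)$$

collects the terms involving $x_1$. Since $f$ and the $u_y$ have mean zero, the forms $H$ and $H'$ agree on functions independent of $x_1$. Therefore $H'$ inherits two lower bounds from $H$:

$$H'\ge E,\qquad H'\ge\tfrac12K^{-2}\sum_{j\ge2}(-\Delta_j)-CK^2/\varepsilon.$$

As $H'$ does not act on $x_1$, both hold on all of $L^2(\Omega^n)$.

The nonnegative operator $H'-E$ commutes with $Q_1$. Using symmetry, then Lemma 4(a) and (18), we get

$$\langle\zeta,(H'-E)\zeta\rangle\le\langle H'-E\rangle=-\langle D\rangle=-\frac1n\langle K^{-2}T+2V_2+V_1\rangle\lesssim\frac1{n\varepsilon}.$$

Combine this with the second bound on $H'$ and with $E\le0$. Since $\zeta$ is symmetric in $x_2,\dots,x_n$, the result is $(n-1)\|\nabla_2\zeta\|^2\lesssim\varepsilon^{-1}(\|\zeta\|^2+1/n)$. Thus

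$$\|\zeta\|^2\le\frac Zn,\qquad\|\nabla_2\zeta\|^2\lesssim\frac Z{n^2\varepsilon}. \tag{20}$$

**Step 3. The terms in (19).** Apply (7) in the variable $x_2$ with $\Phi=g_{x_1}$, and integrate over the other variables. By (16) and (20),

$$n\,|\langle\zeta,g(x_1,x_2)\zeta\rangle|\lesssim\frac n{\sqrt\varepsilon}\|\zeta\|\|\nabla_2\zeta\|+\frac n\varepsilon\|\nabla_2\zeta\|^2\lesssim\Big(\frac1{\sqrt{n\varepsilon^2}}+\frac1{n\varepsilon^2}\Big)Z\lesssim\theta Z.$$

Apply (6) in the variable $x_1$ with $\Phi=f$. By (14) and (18),

$$|\langle V_1\rangle|\le C|s|\big(\sqrt{\varepsilon\,n\,n_+}+n_+\big)\lesssim\theta Z.$$

Apply (6) once more, with $\Phi(x)=h(x,x)-\int h(y,y)\,dy$. By (16),

$$\Big|\Big(1+\frac1n\Big)\langle h(x_1,x_1)\rangle-\int h(y,y)\,dy\Big|\lesssim\frac1\varepsilon\Big(\|\zeta\|+\frac1n\Big)\lesssim\theta Z.$$

Finally, replacing $(n/N)^2$ by $1$ in Lemma 6 costs

$$\big|(n/N)^2-1\big|K^3\beta\lesssim\frac{|s|+1/N}\varepsilon\le\theta\sqrt{Ns^2}+\theta^2\lesssim\theta Z.$$

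Inserting these four estimates and Lemma 6 in (19), we obtain

$$E\ge\big(K^{-2}-CK^C\theta\big)Z-3+K^3\big(-\beta+c_*-o(1)\big).$$

By (3), the coefficient of $Z$ is positive for small $r$. This proves Proposition 2, and with it Theorem 1. ∎
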